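# A Mal'cev term from one identity: a direct proof of the Bonatto–Fioravanti theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatto and Fioravanti proved that a variety of left quasigroups satisfying any nontrivial Mal'cev condition has a Mal'cev term, and is coherent and congruence uniform. We prove their full theorem in half a page, without using any external result. The Mal'cev term is written down directly from any identity whose two sides end in different variables.

## 1. The theorem

A *left quasigroup* is an algebra $(Q,*,\backslash)$ satisfying
$$x*(x\backslash y)\approx y\approx x\backslash(x*y).$$
Thus each *translation* $L_a(b)=a*b$ is a permutation, with inverse $L_a^{-1}(b)=a\backslash b$. The translations generate the group $\mathrm{LMlt}(Q)$. We call $Q$ *connected* if this group is transitive, and *superconnected* if every subalgebra of $Q$ is connected. Let $\mathcal P_2$ be the left quasigroup on $\{0,1\}$ with $a*b=a\backslash b=b$.

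A *variety* is a class of algebras defined by identities. It is *coherent* if, in each member, a subalgebra containing one class of a congruence is a union of classes of that congruence. It is *congruence uniform* if, in each member, any two classes of a congruence have the same cardinality.

A *Mal'cev condition* asks for terms satisfying one of a prescribed sequence of finite systems of identities. It is *nontrivial* if it cannot be satisfied by projections on a two-element set. Idempotence is not assumed.

A *Taylor term* is an idempotent term $t$ that satisfies, for each position $i$, an identity $t(\ldots,x,\ldots)\approx t(\ldots,y,\ldots)$, where all arguments lie in $\{x,y\}$ and the displayed ones are in position $i$. The $i$-th identity excludes the $i$-th projection, so these identities form a nontrivial Mal'cev condition.

A *Mal'cev term* satisfies $m(x,y,y)\approx x\approx m(y,y,x)$. It is a Taylor term, as witnessed by $m(x,x,x)\approx m(x,y,y)$ and $m(x,x,x)\approx m(y,y,x)$.

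**Theorem 1** (Bonatto–Fioravanti [1, Theorem 3.2]). *For a variety $\mathcal V$ of left quasigroups, the following are equivalent:*

- (i) *$\mathcal V$ has a Mal'cev term.*
- (ii) *$\mathcal V$ has a Taylor term.*
- (iii) *$\mathcal V$ satisfies a nontrivial Mal'cev condition.*
- (iv) *$\mathcal P_2\notin\mathcal V$.*
- (v) *Every member of $\mathcal V$ is superconnected.*
- (vi) *$\mathcal V$ is coherent.*

*If these conditions hold, then $\mathcal V$ is congruence uniform.*

## 2. The previous proof and what is new

The only previous proof I know is the one in [1]. It obtains the central implication (iv) ⇒ (i) in four steps.

1. Omitting $\mathcal P_2$ implies superconnectedness. This is quoted from [2, Corollary 1.6], where it is proved by passing to the quotient by the orbit congruence.
2. Superconnectedness implies coherence [1, Lemma 2.4].
3. Coherent varieties have permuting congruences, by Geiger's theorem [3].
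4. Varieties with permuting congruences have a Mal'cev term, by Mal'cev's theorem [4].

This route establishes that a Mal'cev term exists, but gives no formula for it.

The proof below replaces the whole chain by formula (2), whose verification takes two lines. The quotient construction and the theorems of Geiger and Mal'cev are neither cited nor reproved in it. No free algebra or quotient is formed, and (iv) ⇒ (i) does not involve congruences at all. The proof also gives more than the original statement: a defining identity with $N$ operation symbols that fails in $\mathcal P_2$ yields a Mal'cev term with $2N$ operation symbols (Corollary 2).

**Credit.** The normal form of terms and the criterion on rightmost variables appear in [1, §3], where the criterion is deduced from Theorem 1. Here it is the starting point. Explicit Mal'cev terms for two special families are given in [1, Example 3.7]. Moving congruence classes by translations, as in the last paragraph of the proof, is the argument of [1, Lemmas 2.3 and 2.4]. The idea of building ternary terms from a transitive family of invertible translations goes back to Mal'cev's treatment of biternary systems [4].

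## 3. Proof of Theorem 1

A term is a variable, or $u*v=L_u(v)$, or $u\backslash v=L_u^{-1}(v)$. By induction, every term has the form
$$L_{u_1}^{\pm1}\cdots L_{u_n}^{\pm1}(x)\qquad(n\ge 0),$$
where the $u_i$ are terms and $x$ is the rightmost variable. In $\mathcal P_2$ all translations are the identity map, so this term evaluates to $x$.

**If $\mathcal P_2\in\mathcal V$, all six conditions fail.** The term operations of $\mathcal P_2$ are projections, and $\mathcal P_2$ is not connected. So (i)–(v) fail. The subalgebra $\{00,01,10\}$ of $\mathcal P_2^2$ contains one class of the kernel of the first projection and half of the other. So (vi) fails.

**If $\mathcal P_2\notin\mathcal V$, all six conditions hold.** Some identity of $\mathcal V$ fails in $\mathcal P_2$, so its sides have different rightmost variables, say $x$ on the left and $y$ on the right. Replace every other variable by $x$. Move the translations on the right side to the left side by applying their inverses. Then $\mathcal V$ satisfies
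$$T_{x,y}(x)\approx y,\qquad\text{where }\ T_{x,y}=L_{u_1(x,y)}^{\pm1}\cdots L_{u_n(x,y)}^{\pm1}. \tag{1}$$
The inverse of $T_{x,y}$ is obtained by reversing the word and its signs. Hence
$$\boxed{\,m(x,y,z)=T_{y,z}\,T_{y,y}^{-1}(x)\,} \tag{2}$$
is a term. By (1), $T_{y,y}$ fixes $y$, so
$$m(x,y,y)\approx T_{y,y}T_{y,y}^{-1}(x)\approx x,\qquad m(y,y,z)\approx T_{y,z}(y)\approx z.$$
This proves (i), and hence (ii) and (iii).

Now let $Q\in\mathcal V$ and $a,b\in Q$. The permutation $T_{a,b}\in\mathrm{LMlt}(Q)$ sends $a$ to $b$. This proves (v), since $\mathcal V$ is closed under subalgebras. Both $T_{a,b}$ and its inverse preserve every congruence $\alpha$, so
$$T_{a,b}\big([a]_\alpha\big)=[b]_\alpha .$$
This proves uniformity. Finally, suppose a subalgebra $S$ contains $[a]_\alpha$, and let $b\in S$. Every $u_i(a,b)$ lies in $S$, so $[b]_\alpha\subseteq T_{a,b}(S)\subseteq S$. This proves (vi). ∎

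## 4. Consequences

Nothing in this section is needed for Theorem 1.

### Explicit terms

**Corollary 2.** *Let $\mathcal V$ be the variety of left quasigroups defined by a set $\Sigma$ of identities. Then $\mathcal V$ has a Mal'cev term if and only if the two sides of some identity in $\Sigma$ have different rightmost variables. If such an identity has $N$ occurrences of operation symbols in total, then $\mathcal V$ has a Mal'cev term with $2N$ occurrences.*

*Proof.* We have $\mathcal P_2\notin\mathcal V$ exactly when some member of $\Sigma$ fails in $\mathcal P_2$, that is, has different rightmost variables. Apply the construction to that member. Renaming variables and moving translations across the identity do not change the number of operation symbols. So each of the two factors in (2) contributes $N$. ∎

For example, commutativity reads $L_y(x)\approx L_x(y)$. Here $T_{x,y}=L_x^{-1}L_y$, and (2) reduces to
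$$m(x,y,z)=y\backslash(z*x).$$

The first quandle identity in [1, Table 1] is
$$L_xL_y^2L_xL_yL_x^2L_yL_xL_y^2(x)\approx y.$$
No Mal'cev term for it is given there. Since $T_{y,y}=L_y^{11}$, formula (2) gives
$$m(x,y,z)=L_yL_z^2L_yL_zL_y^2L_zL_yL_z^2L_y^{-11}(x).$$

### Other signatures

**Corollary 3.** *Let $\mathcal V$ be a variety in any signature without constants. Suppose that for each basic operation $f(\bar x,y)$ there is a term $f'$ such that $\mathcal V$ satisfies*
$$f(\bar x,f'(\bar x,y))\approx y\approx f'(\bar x,f(\bar x,y)).$$
*Let $\mathrm{LMlt}(Q)$ be the group generated by the maps $b\mapsto f(\bar a,b)$. Let $\mathcal P_2$ be the two-element algebra in which every basic operation returns its last argument. Then Theorem 1 holds for $\mathcal V$.*

*Proof.* Every term is a composite of maps $f(\bar u,\cdot)$ applied to its rightmost variable. Each such map has the inverse $f'(\bar u,\cdot)$, which is again given by a term. Section 3 now applies with these maps in place of $L_u^{\pm1}$. ∎

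This covers, for instance, sets carrying several one-sided quasigroup structures, such as biracks, after reordering arguments.

### Congruence distributivity

For completeness, we deduce the second main theorem of [1]. The lattice argument is classical.

**Corollary 4** ([1, Theorem 3.5]). *For a variety $\mathcal V$ of left quasigroups, the following are equivalent:*

- (a) *Its congruence lattices are meet-semidistributive: $\alpha\wedge\beta=\alpha\wedge\gamma$ implies $\alpha\wedge\beta=\alpha\wedge(\beta\vee\gamma)$.*
- (b) *Its congruence lattices are distributive.*
- (c) *It is arithmetical: its congruence lattices are distributive and its congruences permute.*

*Proof.* Clearly (c) ⇒ (b) ⇒ (a). Assume (a).

On a three-element subalgebra of $\mathcal P_2^2$, every equivalence relation is a congruence. The three equivalences with exactly two classes violate (a). So $\mathcal P_2\notin\mathcal V$, and $\mathcal V$ has a Mal'cev term $m$.

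If $a\mathrel\alpha b\mathrel\beta c$, then $a\mathrel\beta m(a,b,c)\mathrel\alpha c$. Thus congruences permute, and their joins are relational products. For $\delta\le\alpha$, the relations $a\mathrel\alpha c$ and $a\mathrel\beta b\mathrel\delta c$ force $a\mathrel\alpha b$. This gives the modular law $\alpha\wedge(\beta\vee\delta)=(\alpha\wedge\beta)\vee\delta$.

For arbitrary congruences $\alpha,\beta,\gamma$, put $\beta'=\beta\vee(\alpha\wedge\gamma)$ and $\gamma'=\gamma\vee(\alpha\wedge\beta)$. By the modular law,
$$\alpha\wedge\beta'=(\alpha\wedge\beta)\vee(\alpha\wedge\gamma)=\alpha\wedge\gamma'.$$
By (a), this congruence equals $\alpha\wedge(\beta'\vee\gamma')=\alpha\wedge(\beta\vee\gamma)$. This proves (c). ∎
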